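\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\rpart}{{\boldsymbol{\lambda}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\fmaj}{fmaj}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{ex}[theorem]{Example}

\title{Moments and Normal Approximation of Colored Permutation Statistics on Arbitrary Conjugacy Classes}
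\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study statistics of bounded degree on the colored permutation groups $\Sym_{n,r}=\mathbb{Z}_r\wr\Sym_n$, restricted to a conjugacy class of arbitrary cycle type. Their moments are shown to be polynomials in the numbers of short cycles. Our principal result is a Berry--Esseen bound of order $M/\sigma$, where $\sigma$ is the standard deviation and $M$ bounds the contribution of a single point to the statistic. The constant depends only on the degree, and a bound of the same order holds for each standardized moment. We use this to determine exactly the sequences of conjugacy classes on which type $B$ descents, colored descents, and the flag major index are asymptotically normal. We also prove that colored vincular pattern counts have nondegenerate Gaussian fluctuations whenever a positive proportion of the points are not fixed. These results extend theorems of Campion Loth, Levet, Liu, Sundaram, and Yin and of Liu and Yin, which exclude short cycles, and they settle the degeneracy question of F\'eray and Kammoun.
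\end{abstract}

\section{Introduction}

A \emph{colored permutation statistic} is a real-valued function $X$ on the group $\Sym_{n,r}=\mathbb{Z}_r\wr\Sym_n$. The cases $r=1$ and $r=2$ are the symmetric group and the hyperoctahedral group $B_n$. Each conjugacy class $C_\rpart$, with its uniform measure, turns $X$ into a random variable, and one would like to know how the distribution depends on the cycle type $\rpart$. Fulman \cite{Ful98} showed that descents are asymptotically normal on classes of $\Sym_n$ whose cycles are all long.

Campion Loth, Levet, Liu, Sundaram, and Yin \cite{CLLSY} developed a general theory for such classes. They call $X$ a statistic of \emph{degree at most $m$} if $X=\sum_K c_KI_K$, where each $I_K$ is the indicator of an event prescribing at most $m$ entries of the colored permutation. Their Theorem~1.1 states that the $k$th moment of $X$ is the same on all classes whose cycles are longer than $mk$. Their Theorem~1.3 is a central limit theorem for the descent statistic $\des_B$ on classes of $B_n$ whose shortest cycle length tends to infinity, and they suggest that such a theorem should hold on arbitrary classes. Here we remove the restrictions on cycle lengths from both results, and we prove a quantitative central limit theorem for general statistics of bounded degree.

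\medskip\noindent\textbf{Main Results.}
Let $m_i(\lambda^c)$ be the number of cycles of length $i$ and color $c$ in $\rpart$, and let $\E_\rpart$ denote the mean on $C_\rpart$. We begin with exact moments. Setting all the variables below to zero recovers \cite[Theorem~1.1]{CLLSY}. For $r=1$, the result is due to Hamaker and Rhoades \cite{HR22}.

\begin{theorem}\label{thm:moments}
Let $X:\Sym_{n,r}\to\mathbb{R}$ have degree at most $m$, and let $k\geq1$. As a function of $\rpart$, the moment $\E_\rpart[X^k]$ is a polynomial in the variables $m_i(\lambda^c)$ of weighted degree at most $mk$, where $m_i(\lambda^c)$ has weight $i$.
\end{theorem}

Our principal result describes the whole distribution. We say that $X=\sum_Kc_KI_K$ has \emph{load at most $M$} on $C_\rpart$ if
\begin{equation}\label{eq:load}
\sum_{K:\,z\in\supp K}|c_K|\,I_K(\pi)\leq M\qquad\text{for all }\pi\in C_\rpart\text{ and }z\in[n],
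\end{equation}
where $\supp K$ is the set of positions and values mentioned by $K$. For example, $\des_B$ has load at most $5$. Let $Z$ be a standard normal variable. If $X$ has variance $\sigma^2>0$ on $C_\rpart$, put
\[
W=\frac{X-\E_\rpart[X]}{\sigma},\qquad \dK(X)=\sup_{z\in\mathbb{R}}\bigl|\Pr[W\leq z]-\Pr[Z\leq z]\bigr|.
\]

\begin{theorem}\label{thm:main}
Let $C_\rpart$ be any conjugacy class of any group $\Sym_{n,r}$. Suppose $X$ has an expansion of degree at most $m$ and load at most $M$ on $C_\rpart$, and that its variance on $C_\rpart$ is $\sigma^2>0$. Then
\[
\dK(X)\leq A_m\,\frac{M}{\sigma}.
\]
If $M\leq\sigma$, then also $|\E_\rpart[W^k]-\E[Z^k]|\leq A_{m,k}\,M/\sigma$ for every $k\geq1$. The constants $A_m$ and $A_{m,k}$ depend only on their subscripts.
\end{theorem}

No symmetry or order-invariance of the coefficients is assumed. To apply the theorem, one needs a lower bound on the variance. Our bounds involve two parameters of the class,
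\begin{equation}\label{eq:parameters}
\nu=n-\sum_{c}m_1(\lambda^c)\qquad\text{and}\qquad s=n-\max_c m_1(\lambda^c).
\end{equation}
Given one class for each $n$, we call a statistic \emph{asymptotically normal} if its variance is eventually positive and $\dK\to0$. The next result replaces the hypothesis of \cite[Theorem~1.3]{CLLSY} with a necessary and sufficient condition, and it gives the exact order of the error.

\begin{theorem}\label{thm:desB}
On a conjugacy class of $B_n$ with $\alpha n$ even and $\beta n$ odd cycles of length $1$, the variance of $\des_B$ is
\[
\sigma^2=\frac{n}{12}\Bigl(1-4\alpha^3-4\beta^3+3(\alpha^2-\beta^2)^2\Bigr)+O(1),
\]
with an absolute implied constant. If $\sigma\geq1$, then $3/(40\sigma)\leq\dK(\des_B)\leq5A_2/\sigma$. Along a sequence of classes, $\des_B$ is asymptotically normal if and only if $\nu s/n\to\infty$.
\end{theorem}

Proposition~\ref{prop:exact} gives the variance exactly. We obtain complete criteria as well for the colored descent number $\des$ and the flag major index $\fmaj$.

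\begin{theorem}\label{thm:colored}
Fix $r\geq1$. Along a sequence of conjugacy classes of $\Sym_{n,r}$:
\begin{enumerate}
\item $\des$ is asymptotically normal if and only if $s/\sqrt n\to\infty$, and then $\dK(\des)=O(\sqrt n/s)$;
\item $\fmaj$ is asymptotically normal if and only if $s\to\infty$, and then $\dK(\fmaj)=O(1/\sqrt s)$.
\end{enumerate}
\end{theorem}

Our last result concerns colored vincular patterns, which are defined in Section~\ref{sec:statistics}.

\begin{theorem}\label{thm:patterns}
Fix $r\geq1$, $\varepsilon>0$, and a colored vincular pattern of size $k\geq2$ with $d$ blocks. Let $X$ count its occurrences. For large $n$, uniformly over the classes of $\Sym_{n,r}$ with $\nu\geq\varepsilon n$,
\[
\Var X=\Theta(n^{2d-1})\qquad\text{and}\qquad\dK(X)=O(n^{-1/2}).
\]
\end{theorem}

\medskip\noindent\textbf{Related Work.}
For colored permutations, the closest result after \cite{CLLSY} is that of Liu and Yin \cite{LY25}. They proved asymptotic normality of $\des$ and $\fmaj$ when the shortest cycle length tends to infinity. Rozenfeld \cite{Roz26} evaluated the generating function of $\fmaj$ on every class at a primitive root of unity.

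More is known for $\Sym_n$. Kim and Lee \cite{KL20,KL18} proved central limit theorems for descents and the major index on general classes. Their limits degenerate when the proportion of fixed points tends to $1$, and Theorem~\ref{thm:colored} with $r=1$ determines when normality persists in that range. F\'eray and Kammoun \cite{FK23} proved that a vincular pattern count, centered and divided by $n^{d-1/2}$, has a possibly degenerate Gaussian limit when the proportions of fixed points and $2$-cycles converge. They showed that the limiting variance is positive for classical patterns unless the proportion of fixed points tends to $1$, and they asked for a characterization of the degenerate cases in general. Theorem~\ref{thm:patterns} shows that the same positivity holds for every vincular pattern of size at least $2$. Rates of convergence were obtained by Dubach \cite{Dub24} for classical patterns on conjugacy classes, and by Hofer \cite{Hof17} for vincular patterns on all of $\Sym_n$.

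Theorem~\ref{thm:main} belongs to the family of combinatorial central limit theorems. In degree $1$, Berry--Esseen bounds are due to Bolthausen \cite{Bol84} for uniform permutations and to Goldstein \cite{Gol05} for conjugation-invariant permutations without fixed points. For doubly indexed statistics of uniform permutations, see \cite{ZBCL97,LSX26}. We know of no earlier bound covering arbitrary degree and arbitrary cycle type, even for $r=1$.

The proof uses Stein's method and draws on several earlier ideas. Goldstein \cite{Gol05} used conjugation by a random transposition as an exchangeable pair. Inverting a Markov generator to obtain a Stein identity appears in \cite{Cha05,NP09}. Controlling the error by second differences follows Chatterjee \cite{Cha09}, and the use of monotonicity to reach the Kolmogorov distance follows Shao and Zhang \cite{SZ19}. Our main additions are Lemmas~\ref{lem:average}--\ref{lem:inverse}, which show that the load alone controls both the second differences and the inverse of the generator.

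\medskip\noindent\textbf{Outline of Paper.}
Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:moments} is proved in Section~\ref{sec:moments} and Theorem~\ref{thm:main} in Section~\ref{sec:normal}. Section~\ref{sec:descents} treats descents and the flag major index, and Section~\ref{sec:patterns} treats patterns. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Colored permutation groups}

A \emph{letter} is a symbol $i^c$ with \emph{value} $i\in[n]$ and \emph{color} $c\in\mathbb{Z}_r$. An element $\pi\in\Sym_{n,r}$ is a bijection of the letters of the form $\pi(i^c)=\omega(i)^{\chi(i)+c}$, where $\omega\in\Sym_n$ is its \emph{underlying permutation} and $\chi:[n]\to\mathbb{Z}_r$. Its \emph{entry} in position $i$ is $\pi(i)=\pi(i^0)$, and its \emph{support} is $\{i:\pi(i)\neq i^0\}$. We identify $\Sym_n$ with the subgroup where $\chi=0$.

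The color of a cycle of $\omega$ is the sum of $\chi$ over that cycle. Two elements are conjugate exactly when they have equally many cycles of each length and color \cite[Theorem~4.2.8]{JK81}. The cycle type $\rpart=(\lambda^c)_{c\in\mathbb{Z}_r}$ lists in $\lambda^c$ the lengths of the cycles of color $c$. In $B_n$ we write $i$ and $-i$ for $i^0$ and $i^1$, and cycles of colors $0$ and $1$ are called \emph{even} and \emph{odd}.

From now on, $n\geq2$, a class $C_\rpart$ is fixed, and $\pi$ is uniform on $C_\rpart$ whenever it is random. We omit the subscript on $\E_\rpart$. We write $g\cdot\pi=g\pi g^{-1}$ and $(n)_q=n(n-1)\cdots(n-q+1)$.

\subsection{Partial colored permutations and load}

A \emph{partial colored permutation} $K$ of size $q\geq0$ is a set of conditions $\pi(i_h)=j_h^{c_h}$ for $1\leq h\leq q$, where the $i_h$ are distinct and the $j_h$ are distinct. Its indicator function is $I_K$, and $\supp K=\{i_1,j_1,\ldots,i_q,j_q\}$. Its \emph{graph} has vertex set $\supp K$ and edges $i_h\to j_h$ of color $c_h$. The components of the graph are paths and cycles.

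We say that $g\in\Sym_{n,r}$ \emph{meets} $K$ if their supports intersect, and that $g$ \emph{misses} $K$ otherwise. Conjugation acts on partial colored permutations: $g\cdot K$ consists of the conditions $\pi(g(i_h^0))=g(j_h^{c_h})$, with colors shifted so that each argument has color $0$. This action preserves size, and
\begin{equation}\label{eq:action}
I_K(g\cdot\pi)=I_{g^{-1}\cdot K}(\pi),\qquad g\cdot K=K\ \text{ if $g$ misses $K$}.
\end{equation}

\begin{definition}
For $m\geq1$, let $V_m$ be the space of functions on $C_\rpart$ spanned by the $I_K$ with $K$ of size at most $m$. The \emph{load} $M(f)$ of $f\in V_m$ is the infimum of the numbers $M$ for which some such expansion of $f$ satisfies \eqref{eq:load}.
\end{definition}

The load is a seminorm on $V_m$. It vanishes on constants, because $K$ may be empty.

\subsection{Descents and patterns}\label{sec:statistics}

For $\pi\in B_n$, the statistic $\des_B(\pi)$ counts the $i\in\{0,\ldots,n-1\}$ with $\pi(i)>\pi(i+1)$ as integers, where $\pi(0)=0$.

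For general $r$, fix any total order on the colors, and order the letters first by color and then by value. Let $\Des(\pi)$ be the set of $i\in[n-1]$ for which $\pi(i)$ exceeds $\pi(i+1)$ in this order. Representing colors by $0,\ldots,r-1$, define
\[
\des(\pi)=|\Des(\pi)|+\one[\chi(n)\neq0],\qquad
\fmaj(\pi)=r\sum_{i\in\Des(\pi)}i+\sum_{i=1}^n\chi(i).
\]
The increasing order on colors gives the statistics of \cite{LY25}, and the decreasing order gives the flag major index of \cite{AR01,Roz26}. Theorem~\ref{thm:colored} holds for every order on the colors.

A \emph{colored vincular pattern} consists of a permutation $p\in\Sym_k$, colors $\kappa_1,\ldots,\kappa_k$, and a partition of $[k]$ into $d$ intervals called \emph{blocks}. An \emph{occurrence} in $\pi$ is a tuple of positions $i_1<\cdots<i_k$ such that $\omega(i_1),\ldots,\omega(i_k)$ are in the relative order $p$, $\chi(i_a)=\kappa_a$ for all $a$, and $i_{a+1}=i_a+1$ whenever $a$ and $a+1$ share a block. The pattern is \emph{classical} if $d=k$.

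\begin{ex}\label{ex:loads}
Expand each of these statistics by summing over the possible entries in the positions involved. If $I_K(\pi)=1$ and $z\in\supp K$, then $K$ prescribes the entry in position $z$ or in position $\omega^{-1}(z)$. Hence $\des_B$ and $\des$ have degree at most $2$ and load at most $5$, and $\fmaj$ has degree at most $2$ and load at most $6rn$. A pattern count has degree at most $k$ and load at most $2kn^{d-1}$.
\end{ex}

\section{Moments on arbitrary conjugacy classes}\label{sec:moments}

In this section we compute $\E[I_K]$ and deduce Theorem~\ref{thm:moments}. Fix $\pi_0\in C_\rpart$, with underlying permutation $\omega_0$ and coloring $\chi_0$. Call a map $\psi:\supp K\to[n]$ \emph{admissible} if $\omega_0(\psi(i))=\psi(j)$ for every edge $i\to j$ of $K$, and $\psi$ sends each cycle of $K$ into a cycle of $\pi_0$ with the same length and color.

\begin{lemma}\label{lem:probability}
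Suppose the graph of $K$ has $q$ vertices and $p$ components, and let $D_K$ be the number of injective admissible maps. Then $\E[I_K]=r^{p-q}D_K/(n)_q$.
\end{lemma}

\begin{proof}
Write $\pi=g^{-1}\cdot\pi_0$ with $g$ uniform in $\Sym_{n,r}$, and write $g(z^0)=\psi(z)^{\gamma(z)}$ for $z\in\supp K$. The pair $(\psi,\gamma)$ is uniform among $(n)_qr^q$ possibilities. The condition $\pi(i)=j^c$ says that $\omega_0(\psi(i))=\psi(j)$ and $\gamma(j)-\gamma(i)=\chi_0(\psi(i))-c$. The equations for $\gamma$ have $r$ solutions on each path. On a cycle they have $r$ solutions if its color agrees with that of its image, and none otherwise.
\end{proof}

Call $K$ \emph{scattered} if it has size $q$ and its support has size $2q$.

\begin{corollary}\label{cor:scattered}
If $K$ is scattered of size $q$ and $\nu\geq3q$, then
\[
\frac{(\nu-3q)^q}{r^q(n)_{2q}}\leq\E[I_K]\leq\frac{\nu^q}{r^q(n)_{2q}}.
\]
\end{corollary}

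\begin{proof}
Here $D_K$ counts the $q$-tuples of vertex-disjoint edges $v\to\omega_0(v)$ that are not loops. There are $\nu$ edges that are not loops, and each shares a vertex with at most three of them, including itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
A product $I_KI_{K'}$ is either $0$ or $I_{K\cup K'}$, so $X^k$ has degree at most $mk$. By Lemma~\ref{lem:probability}, it suffices to show that $D_K$ is a polynomial whose weighted degree is at most the size of $K$.

For a set partition $\Pi$ of $\supp K$, let $D_{K,\Pi}$ count the admissible maps that are constant on the parts of $\Pi$. By M\"obius inversion, $D_K$ is a linear combination of the $D_{K,\Pi}$ with coefficients independent of $\rpart$. Each $D_{K,\Pi}$ is a product over the components of the multigraph obtained by identifying the vertices within each part.

Consider a component with $e$ edges. Along a spanning tree, the map is determined by the image $v$ of one vertex. Each remaining edge requires the length of the cycle through $v$ to divide a fixed integer of absolute value at most $e$, possibly zero. Each cycle of $K$ in the component prescribes the color of the cycle through $v$ and a length that is at most $e$. The factor for this component is therefore either $n$ or a fixed linear combination of the $m_i(\lambda^c)$ with $i\leq e$. Multiplying over the components gives the claim.
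\end{proof}

\section{Random conjugation and normal approximation}\label{sec:normal}

In this section we prove Theorem~\ref{thm:main}. For $x\neq y$, a \emph{move} on $\{x,y\}$ is one of the $r^2$ elements with support $\{x,y\}$ and underlying permutation $(x\ y)$. The set of moves is closed under inversion and conjugation. The symbols $t$ and $\theta$ denote moves. Inside expectations they are uniform, and independent of each other and of $\pi$; the symbol $\E_t$ averages over $t$ alone. A given point lies in $\supp t$ with probability $2/n$, so $t$ meets a given $K$ of size at most $m$ with probability at most $4m/n$.

For functions $f,h$ on $C_\rpart$ and $g\in\Sym_{n,r}$, define
\[
\Delta_gf(\pi)=f(g\cdot\pi)-f(\pi),\qquad Lf=-n\,\E_t[\Delta_tf],\qquad\Gamma(f,h)=\frac n2\,\E_t[\Delta_tf\,\Delta_th].
\]
The pair $(\pi,t\cdot\pi)$ is exchangeable, so
\begin{equation}\label{eq:parts}
\E[\Gamma(f,h)]=\E[f\,Lh].
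\end{equation}
In particular, $L$ is self-adjoint and positive semidefinite. We also put $N_f(g)=\E[(\Delta_gf)^2]^{1/2}$ for fixed $g$. Since conjugation preserves the law of $\pi$,
\begin{equation}\label{eq:triangle}
N_f(gg')\leq N_f(g)+N_f(g').
\end{equation}

\subsection{The spectrum on statistics of bounded degree}

The first lemma is a colored form of the familiar spectral gap for random transpositions \cite{DS81}. We include a proof with a constant independent of $r$.

\begin{lemma}\label{lem:poincare}
Every function $f$ on $C_\rpart$ satisfies $\Var f\leq4n\,\E[(\Delta_tf)^2]=8\,\E[\Gamma(f,f)]$.
\end{lemma}

\begin{proof}
Let $G_k$ be the subgroup of elements supported in $[k]$, and let $P_kf(\pi)$ be the average of $f(g\cdot\pi)$ over $g\in G_k$. The $P_k$ are orthogonal projections onto a decreasing chain of subspaces, with $P_0f=f$ and $P_nf=\E[f]$.

For $x\neq y$ let $u_{xy}$ be a uniform move on $\{x,y\}$, and let $u_{xx}$ be a uniform element supported in $\{x\}$. Let $e(x,y)$ be the mean of $N_f(u_{xy})^2$. For $y\neq x$, the identity $u_{xx}=(u_{xx}u_{xy})u_{xy}^{-1}$ writes $u_{xx}$ as a product of two uniformly distributed moves on $\{x,y\}$. Hence $e(x,x)\leq4e(x,y)$ by \eqref{eq:triangle}.

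Let $T_kf(\pi)$ be the mean of $f(u_{ky}\cdot\pi)$ with $y$ uniform in $[k]$. The letter $u_{ky}(k^0)$ is uniform among the letters with values in $[k]$, so $u_{ky}G_{k-1}$ is a uniform coset in $G_k$. Thus $P_k=P_{k-1}T_k$, and
\[
\Var f=\sum_{k=1}^n\E\bigl[(P_{k-1}(f-T_kf))^2\bigr]\leq\sum_{k=1}^n\frac1k\sum_{y=1}^ke(k,y).
\]
The same argument applies to any ordering of $[n]$. After averaging over all orderings, each $k$ contributes at most $4\,\E[(\Delta_tf)^2]$.
\end{proof}

\begin{lemma}\label{lem:spectrum}
The space $V_m$ is invariant under $L$. The nonzero eigenvalues of $L$ on $V_m$ lie in $[1/8,8m]$, and at most $\sum_{q=0}^{2m}(q+2)^q$ of them are distinct. The kernel of $L$ consists of the constants.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:poincare} gives the kernel and the lower bound. By \eqref{eq:action},
\begin{equation}\label{eq:LI}
LI_K=n\,\E_t\bigl[\one[t\text{ meets }K]\,(I_K-I_{t^{-1}\cdot K})\bigr].
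\end{equation}
So $V_m$ is invariant. For the norm on $V_m$ given by minimizing $\sum|c_K|$ over expansions, \eqref{eq:LI} shows that $L$ has operator norm at most $8m$. This gives the upper bound.

To count eigenvalues, let $\supp K=\{z_1,\ldots,z_q\}$, and let $g$ be a product of $j$ independent moves. Then $(1-L/n)^jI_K$ is the mean of $I_{g\cdot K}$, and $g\cdot K$ is determined by $K$ and the tuple $v=(g(z_1^0),\ldots,g(z_q^0))$. Define the \emph{type} of $v$ by recording, for each $a$, either that $v_a=z_a^0$, or else which $z_b$, if any, is the value of $v_a$. There are at most $(q+2)^q$ types.

Tuples of the same type are equally likely. Indeed, the law of $v$ is invariant under permutations of $[n]\setminus\supp K$. Also, given the supports of the $j$ moves, a coordinate that is never moved equals $z_a^0$, and the other coordinates have independent uniform colors. So the probability of $v$ depends on its colors only through the set $\{a:v_a=z_a^0\}$.

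It follows that the laws of $v$ for $0\leq j\leq(q+2)^q$ satisfy a nontrivial linear relation. By symmetry, the same relation holds for every choice of $z_1,\ldots,z_q$. Hence one nonzero polynomial in $L$ of degree at most $(q+2)^q$ annihilates every $I_K$ with $|\supp K|=q$. The product of these polynomials over $q\leq\min(2m,n)$ annihilates $V_m$.
\end{proof}

The upper bound on the spectrum lets us detect variance by conjugating with one transposition. This is analogous to the bound on the total influence of a low-degree function on the Boolean cube \cite{OD14}.

\begin{corollary}\label{cor:test}
If $n\geq3$ and $f\in V_m$, then
\[
\frac1n\sum_{x<y}N_f\bigl((x\ y)\bigr)^2\leq8mr^2\Var f
\qquad\text{and}\qquad
\sum_{x=1}^{n-1}N_f\bigl((x\ \ x{+}1)\bigr)^2\leq480mr^2\Var f.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:parts} and Lemma~\ref{lem:spectrum}, the mean of $N_f(t)^2$ over the $r^2\binom n2$ moves is at most $16m\Var f/n$. This gives the first bound. For $y\notin\{x,x+1\}$, we have $(x\ \ x{+}1)=(x\ y)(x{+}1\ \ y)(x\ y)$, so
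\[
N_f\bigl((x\ \ x{+}1)\bigr)^2\leq8N_f\bigl((x\ y)\bigr)^2+2N_f\bigl((x{+}1\ \ y)\bigr)^2.
\]
Summing over $x$ and $y$ bounds the second sum by $\frac{20}{n-2}\sum_{x<y}N_f((x\ y))^2$.
\end{proof}

\subsection{Estimates from the load}

Condition \eqref{eq:load} concerns the terms that are satisfied by $\pi$. We also need to control the terms that become satisfied after a move. The next lemma does so with a gain of a factor of order $n$, which comes from performing many moves at once.

\begin{lemma}\label{lem:average}
Suppose $\sum_Kc_KI_K$ has degree at most $m$ and satisfies \eqref{eq:load}. For all $\pi\in C_\rpart$ and $z\in[n]$,
\[
n\,\E_t\sum_{K:\,z\in\supp K}|c_K|\,\one[t\text{ meets }K]\,I_K(t\cdot\pi)\leq16mM.
\]
With $I_K(\pi)$ in place of $I_K(t\cdot\pi)$, the left side is at most $4mM$.
\end{lemma}

\begin{proof}
The second claim holds because $t$ meets $K$ with probability at most $4m/n$. For the first, put $j=\lfloor n/(8m)\rfloor+1$, and let $g=t_1\cdots t_j$ be a product of independent moves. Fix $K$. Let $E_i$ be the event that $t_1,\ldots,t_{i-1}$ miss $K$, that $t_i$ meets $K$, and that $t_{i+1},\ldots,t_j$ miss $t_i^{-1}\cdot K$. These events are disjoint, and \eqref{eq:action} gives $I_K(g\cdot\pi)=I_K(t_i\cdot\pi)$ on $E_i$. Given $t_i$, the conditions on the other moves hold with probability at least $1-(j-1)4m/n\geq1/2$. Therefore
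\[
\E_g[I_K(g\cdot\pi)]\geq\frac j2\,\E_t\bigl[\one[t\text{ meets }K]\,I_K(t\cdot\pi)\bigr].
\]
Multiply by $|c_K|$ and sum over the $K$ with $z\in\supp K$. The left side becomes at most $M$, since $g\cdot\pi\in C_\rpart$. Finally, $j/2\geq n/(16m)$.
\end{proof}

Define the second difference
\[
H_{\theta,t}f(\pi)=f(\theta t\cdot\pi)-f(\theta\cdot\pi)-f(t\cdot\pi)+f(\pi).
\]

\begin{lemma}\label{lem:differences}
Let $f\in V_m$ and put $B_f=112\,m\,M(f)$. At every point of $C_\rpart$:
\begin{enumerate}
\item $|\Delta_tf|\leq4M(f)$ for every move $t$;
\item $n\,\E_t|H_{\theta,t}f|\leq B_f$ for every move $\theta$, and $n\,\E_\theta|H_{\theta,t}f|\leq B_f$ for every move $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an expansion of $f$ with load at most $M$. Only those $K$ met by $t$ contribute to $\Delta_tf$. Applying \eqref{eq:load} to $\pi$ and $t\cdot\pi$ at the two points of $\supp t$ proves (1).

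For (2), the supports of $\theta$ and $t$ intersect with probability at most $4/n$, whichever move is fixed. By (1) we always have $|H_{\theta,t}f|\leq8M$, so this case contributes at most $32M$. If the supports are disjoint, then the moves commute and $H_{\theta,t}=H_{t,\theta}$. It is therefore enough to treat fixed $\theta$. For commuting moves, $H_{\theta,t}I_K=0$ unless both meet $K$, so
\[
|H_{\theta,t}f(\pi)|\leq\sum_{z\in\supp\theta}\ \sum_{\rho=\pi,\,\theta\cdot\pi}\ \sum_{K:\,z\in\supp K}|c_K|\,\one[t\text{ meets }K]\bigl(I_K(\rho)+I_K(t\cdot\rho)\bigr).
\]
By Lemma~\ref{lem:average}, this case contributes at most $4(4m+16m)M=80mM$.
\end{proof}

\begin{lemma}\label{lem:inverse}
If $f\in V_m$ has mean zero, then $f=LU$ for some $U\in V_m$ with $M(U)\leq a_mM(f)$, where $a_m$ depends only on $m$.
\end{lemma}

\begin{proof}
We first show that $M(Lh)\leq22m\,M(h)$ for all $h\in V_m$. Take an expansion of $h$ with load at most $M$, expand $Lh$ by \eqref{eq:LI}, and fix $\pi$ and $z$. The terms $I_K$ contribute at most $4mM$ to the sum in \eqref{eq:load}. The other terms contribute at most
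\[
n\,\E_t\sum_K|c_K|\,\one[t\text{ meets }K]\,\one[z\in\supp(t^{-1}\cdot K)]\,I_K(t\cdot\pi).
\]
The condition $z\in\supp(t^{-1}\cdot K)$ says that $\supp K$ contains the value of $t(z^0)$. So the inner sum is always at most $M$, and the moves with $z\in\supp t$ contribute at most $2M$. The remaining moves contribute at most $16mM$ by Lemma~\ref{lem:average}. The total is at most $22mM$.

Let $\eta_1,\ldots,\eta_J$ be the distinct nonzero eigenvalues of $L$ on $V_m$, and define the polynomial
\[
F(x)=\frac1x\Bigl(1-\prod_{i=1}^J(1-x/\eta_i)\Bigr).
\]
Since $f$ is orthogonal to the kernel of $L$, the function $U=F(L)f$ satisfies $LU=f$. Since each $\eta_i\geq1/8$, the first paragraph gives $M(U)\leq(1+176m)^JM(f)$. Lemma~\ref{lem:spectrum} bounds $J$ in terms of $m$.
\end{proof}

We next bound the fluctuations of $\Gamma$. Write $x_-=\max(-x,0)$.

\begin{lemma}\label{lem:gamma}
For $f,h\in V_m$,
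\begin{equation}\label{eq:vargamma}
\Var\Gamma(f,h)\leq4B_f^2\,\E[\Gamma(h,h)]+4B_h^2\,\E[\Gamma(f,f)].
\end{equation}
Moreover, $Y=\Gamma(f,f)$ satisfies $n\,\E_\theta[(\Delta_\theta Y)_-^2]\leq2B_f^2\,Y$ pointwise.
\end{lemma}

\begin{proof}
Put $S_{f,h}(\pi,\theta)=n\,\E_t\bigl[|H_{\theta,t}f(\pi)|\,|\Delta_th(\pi)|\bigr]$. The Cauchy--Schwarz inequality and the two bounds in Lemma~\ref{lem:differences}(2) give
\begin{equation}\label{eq:schur}
n\,\E_\theta[S_{f,h}^2]\leq B_f\,n^2\,\E_\theta\E_t\bigl[|H_{\theta,t}f|\,(\Delta_th)^2\bigr]\leq2B_f^2\,\Gamma(h,h).
\end{equation}
For fixed $\theta$, the move $t'=\theta t\theta^{-1}$ is uniform. From the definitions,
\begin{equation}\label{eq:transport}
\Delta_{t'}f(\theta\cdot\pi)=\Delta_tf(\pi)+H_{\theta,t}f(\pi),\qquad
H_{\theta^{-1},t'}h(\theta\cdot\pi)=-H_{\theta,t}h(\pi).
\end{equation}
Computing $\Gamma(f,h)(\theta\cdot\pi)$ with the move $t'$, we obtain
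\[
\Delta_\theta\Gamma(f,h)(\pi)=\frac n2\,\E_t\bigl[H_{\theta,t}f(\pi)\,\Delta_th(\pi)+\Delta_{t'}f(\theta\cdot\pi)\,H_{\theta,t}h(\pi)\bigr].
\]
By \eqref{eq:transport}, the absolute value of this is at most $\frac12S_{f,h}(\pi,\theta)+\frac12S_{h,f}(\theta\cdot\pi,\theta^{-1})$. The pair $(\theta\cdot\pi,\theta^{-1})$ has the same law as $(\pi,\theta)$. Lemma~\ref{lem:poincare} now gives $\Var\Gamma(f,h)\leq2n\,\E[S_{f,h}^2+S_{h,f}^2]$, and \eqref{eq:vargamma} follows from \eqref{eq:schur}.

For the last claim, \eqref{eq:transport} and the inequality $a^2-(a+b)^2\leq2|ab|$ give $(\Delta_\theta Y)_-\leq S_{f,f}$. Apply \eqref{eq:schur} again.
\end{proof}

\subsection{Distribution functions and standardized moments}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=M/\sigma$, so that $M(W)\leq\delta$. By Lemma~\ref{lem:inverse}, $W=LU$ with $M(U)\leq a_m\delta$. From \eqref{eq:parts} and Lemma~\ref{lem:spectrum},
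\[
\E[\Gamma(W,U)]=1,\qquad\E[\Gamma(U,U)]\leq8,\qquad\E[\Gamma(W,W)]\leq8m,\qquad\E[(LW)^2]\leq(8m)^2.
\]
Lemma~\ref{lem:gamma} therefore gives
\begin{equation}\label{eq:concentrated}
\E\bigl[(\Gamma(W,U)-1)^2\bigr]=O_m(\delta^2).
\end{equation}
Write $W'=W(t\cdot\pi)$. If $\varphi$ is an indefinite integral of a function $\varphi'$, then \eqref{eq:parts} yields
\begin{equation}\label{eq:stein}
\E[W\varphi(W)]=\E[\varphi'(W)\,\Gamma(W,U)]+R,\qquad
R=\frac n2\,\E\Bigl[\Delta_tU\int_W^{W'}\bigl(\varphi'(w)-\varphi'(W)\bigr)\,dw\Bigr].
\end{equation}

\emph{Distribution functions.} Fix $z\in\mathbb{R}$, and let $\varphi$ be the bounded solution of Stein's equation
\[
\varphi'(w)-w\varphi(w)=\one[w\leq z]-\Pr[Z\leq z],
\]
which we also use to define $\varphi'(z)$. By \cite[Lemma~2.3]{CGS11}, the function $h_1(w)=w\varphi(w)$ is increasing and $|h_1|\leq1$. In particular $|\varphi'|\leq2$. With $h_2(w)=\one[w>z]$, the function $\varphi'$ equals $h_1-h_2$ plus a constant. For any nondecreasing $h$, and for either order of $W$ and $W'$,
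\[
0\leq\int_W^{W'}\bigl(h(w)-h(W)\bigr)\,dw\leq(W'-W)\bigl(h(W')-h(W)\bigr).
\]
Since $|\Delta_tU|\leq4a_m\delta$, it follows that
\[
|R|\leq4a_m\delta\sum_{i=1}^2\E[\Gamma(h_i(W),W)]=4a_m\delta\sum_{i=1}^2\E[h_i(W)\,LW]\leq64m\,a_m\delta.
\]
By Stein's equation, \eqref{eq:stein}, and \eqref{eq:concentrated},
\[
\bigl|\Pr[W\leq z]-\Pr[Z\leq z]\bigr|\leq2\,\E|\Gamma(W,U)-1|+|R|=O_m(\delta).
\]

\emph{Moments.} Assume $\delta\leq1$ and put $Y=\Gamma(W,W)$. By exchangeability, Lemma~\ref{lem:poincare} can be written as $\Var f\leq8n\,\E[(\Delta_\theta f)_-^2]$. For $f\geq0$ and $p\geq1$, convexity gives $(\Delta_\theta(f^p))_-\leq pf^{p-1}(\Delta_\theta f)_-$. Take $f=Y$, using the last claim of Lemma~\ref{lem:gamma}, and then take $f=|W|$. This gives
\begin{align*}
\E[Y^{2p}]&\leq\E[Y^p]^2+16p^2B_W^2\,\E[Y^{2p-1}],\\
\E[|W|^{2p}]&\leq\E[|W|^p]^2+16p^2\,\E[|W|^{2p-2}\,Y].
\end{align*}
Here $B_W\leq112m$, $\E[Y]\leq8m$, and $\E|W|\leq1$. H\"older's inequality bounds the last expectations in the two lines by $\E[Y^{2p}]^{1-1/(2p)}$ and $\E[|W|^{2p}]^{1-1/p}\,\E[Y^p]^{1/p}$. Induction over $p=1,2,4,\ldots$ shows that each moment of $Y$, and then each moment of $|W|$, is bounded in terms of $m$ and its order.

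For $k\geq3$, take $\varphi(w)=w^{k-1}$ in \eqref{eq:stein}. Since $|W'-W|\leq4$,
\[
|R|\leq4a_m\delta\,k^2\,\E\bigl[Y(|W|+4)^{k-3}\bigr]=O_{m,k}(\delta).
\]
By \eqref{eq:concentrated} and the Cauchy--Schwarz inequality, $\E[W^k]=(k-1)\,\E[W^{k-2}]+O_{m,k}(\delta)$. The moments of $Z$ satisfy this recursion with no error term, and the first two moments of $W$ and $Z$ agree. Induction on $k$ completes the proof.
\end{proof}

For integer-valued statistics of bounded load, the order $1/\sigma$ cannot be improved.

\begin{corollary}\label{cor:integer}
If $X$ in Theorem~\ref{thm:main} is integer-valued, then
\[
\frac{3}{32\sigma+8}\leq\dK(X)\leq A_m\frac M\sigma.
\]
Thus a sequence of integer-valued statistics of bounded degree and bounded load is asymptotically normal if and only if $\sigma\to\infty$.
\end{corollary}

\begin{proof}
By Chebyshev's inequality, a set of at most $4\sigma+1$ integers carries probability at least $3/4$. So the distribution function of $W$ has a jump of size at least $3/(16\sigma+4)$. Its distance from any continuous function is at least half of this jump.
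\end{proof}

\section{Descents and the flag major index}\label{sec:descents}

In this section we prove Theorems~\ref{thm:desB} and~\ref{thm:colored}. In view of Example~\ref{ex:loads} and Theorem~\ref{thm:main}, the main task is to estimate variances.

\subsection{Descents in conjugacy classes of $B_n$}

We compute the variance by expanding a generating function, as in \cite{Ful98} and \cite[Section~5]{CLLSY}.

\begin{proposition}\label{prop:exact}
Let $n\geq2$. On the class of $B_n$ with $a_i$ even and $b_i$ odd cycles of length $i$,
\[
\Var\des_B=\frac{n+1}{12}+\frac{(a_1^2-b_1^2)^2}{4n^2(n-1)}-\frac{4a_1^3+4b_1^3-a_1-b_1}{12n(n-1)}+\frac{2a_2^2-3a_2-2b_2^2+b_2-a_3-b_3}{2n(n-1)}.
\]
\end{proposition}

\begin{proof}
Let $\mu$ be the M\"obius function, put $R_i(x)=\sum_{e\mid i,\ e\text{ odd}}\mu(e)(x^{i/e}-1)$, and define
\[
Q(x)=\prod_{j=1}^{a_1}(x+2j-1)\ \prod_{i\geq2}\prod_{j=0}^{a_i-1}\bigl(R_i(x)+2ij\bigr)\ \prod_{i\geq1}\prod_{j=0}^{b_i-1}\bigl(R_i(x)-2ij\bigr)=\sum_{j=0}^nq_jx^{n-j}.
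\]
Reiner's generating function \cite{Rei93}, in the form of \cite[Proposition~5.7]{CLLSY} and divided by the size of the class, states that
\[
\E[y^{\des_B+1}]=\frac{(1-y)^{n+1}}{2^nn!}\sum_{k\geq1}Q(2k-1)\,y^k.
\]
On the whole group $B_l$, the probability generating function of $\des_B+1$ is
\[
\phi_l(y)=\frac{(1-y)^{l+1}}{2^l\,l!}\sum_{k\geq1}(2k-1)^ly^k.
\]
This distribution has mean $l/2+1$ and, for $l\geq2$, variance $(l+1)/12$; see \cite[Propositions~5.1 and~5.2]{CLLSY}. Hence
\[
\E[y^{\des_B+1}]=\sum_{j=0}^n\frac{q_j(1-y)^j}{2^j(n)_j}\,\phi_{n-j}(y).
\]
Here $q_0=1$. Taking the first two derivatives at $y=1$ gives
\begin{equation}\label{eq:varq}
\Var\des_B=\frac{n+1}{12}+\frac{q_2}{2n(n-1)}-\frac{q_1^2}{4n^2}.
\end{equation}
We have $R_1=x-1$, $R_2=x^2-1$, $R_3=x^3-x$, and $R_i=x^i+O(x^{i-3})$ for $i\geq4$. Using $\sum_{j\leq a}(2j-1)=a^2$ and $\sum_{j\leq a}(2j-1)^2=(4a^3-a)/3$, we find that $q_1=a_1^2-b_1^2$ and
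\[
q_2=\frac{q_1^2}{2}-\frac{4a_1^3-a_1+4b_1^3-b_1}{6}+(2a_2^2-3a_2)-(2b_2^2-b_2)-a_3-b_3.
\]
Substitute these into \eqref{eq:varq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:desB}]
Proposition~\ref{prop:exact} gives $\sigma^2=nv+O(1)$, where $12v=1-4\alpha^3-4\beta^3+3(\alpha^2-\beta^2)^2$. With $u=\alpha+\beta$ and $\gamma=1-u$, this can be rewritten as
\[
v=\frac{\gamma^2(1+2u+3u^2)}{12}+\gamma u\alpha\beta.
\]
Let $\eta=\min(\alpha,\beta)$, so that $\gamma(\gamma+\eta)=\nu s/n^2$. The display shows that $v\leq\gamma(\gamma+\eta)$. If $\gamma\geq1/2$, then $\eta\leq\gamma$ and $v\geq\gamma^2/12\geq\gamma(\gamma+\eta)/24$. If $\gamma<1/2$, then $u\alpha\beta\geq\eta/8$ and $v\geq\gamma(\gamma+\eta)/12$. Hence $\sigma\to\infty$ if and only if $\nu s/n\to\infty$. The remaining claims follow from Example~\ref{ex:loads} and Corollary~\ref{cor:integer}.
\end{proof}

\subsection{Colored descents and the flag major index}

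In this subsection, implied constants depend only on $r$. Choose a color $c_0$ attaining the maximum in \eqref{eq:parameters}. Call a position $i$ \emph{plain} if $\pi(i)=i^{c_0}$, and \emph{marked} otherwise. The marked positions form a uniform $s$-element subset of $[n]$. A marked position $i$ is \emph{isolated} if $1<i<n$ and both of its neighbors are plain.

There is no descent between two plain positions. If $i$ is isolated, then exactly one of $i-1$ and $i$ is a descent, because $i^{c_0}$ is the only letter between $(i-1)^{c_0}$ and $(i+1)^{c_0}$. Note also that conjugation by an element of $\Sym_n$ preserves $\sum_i\chi(i)$.

\begin{lemma}\label{lem:desvar}
If $s$ is sufficiently large in terms of $r$, then $\Var\des\gtrsim s^2/n$ and $\Var\fmaj\gtrsim s^2n$.
\end{lemma}

\begin{proof}
Fix $x$ with $n/2\leq x\leq n-2$. We show that, with probability $\gtrsim s^2/n^2$, conjugation by $(x\ \ x{+}1)$ changes $\des$ by $\pm1$ and $\fmaj$ by $\pm rx$. The lemma then follows from the second bound in Corollary~\ref{cor:test}. This conjugation exchanges the entries in positions $x$ and $x+1$, and then exchanges the values $x$ and $x+1$. It does not change $\chi(n)$.

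Suppose first that $\nu\geq s/2$. Let $E$ be the event that $\omega(x)$ and $\omega(x+1)$ both lie outside $\{x-1,\ldots,x+2\}$. By Corollary~\ref{cor:scattered}, $\Pr[E]\gtrsim\nu^2/n^2$. Condition on $E$ and on the entries $\pi(x-1)$ and $\pi(x+2)$, and put
\[
F=\{x-1,x,x+1,x+2,\omega(x-1),\omega(x+2)\}.
\]
Conjugation by elements supported outside $F$ preserves the conditional law. So $(\pi(x),\pi(x+1))$ is a uniform pair of letters with distinct values outside $F$. The letters $\pi(x-1)$ and $\pi(x+2)$ cut the order into three intervals, and the pair lies in a single interval with probability at least $1/3-O(1/n)$. In that case, exchanging the two entries changes whether $x$ is a descent and affects no other descent.

The exchange of values affects a descent only if $\omega^{-1}(x)$ and $\omega^{-1}(x+1)$ are adjacent. On $E$, these two positions lie outside $\{x,x+1\}$. By Corollary~\ref{cor:scattered}, the probability that they are adjacent and $E$ holds is $O(\nu^2/n^3)$. Since $n\geq s$ is large, the claim follows in this case.

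Now suppose that $\nu<s/2$. There are at least $n/(2r)$ cycles of length $1$ with color $c_0$, and at least $s/(2r)$ with some other color $c_1$. So with probability $\gtrsim s^2/n^2$, the positions $x-1,\ldots,x+2$ are fixed by $\omega$ and have colors $c_0,c_0,c_1,c_1$. Conjugation changes these colors to $c_0,c_1,c_0,c_1$. Depending on the order of the two colors, it either creates a descent at $x$, or replaces the descent at $x$ with descents at $x-1$ and $x+1$. In both cases $\des$ increases by $1$ and $\fmaj$ increases by $rx$.
\end{proof}

\begin{lemma}\label{lem:fmajvar}
If $n$ is sufficiently large in terms of $r$, then $\Var\fmaj\gtrsim sn^2$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be a small absolute constant. Lemma~\ref{lem:desvar} covers $s\geq\delta n$, so assume $1\leq s<\delta n$. Fix $2\leq x\leq n/3$ and $2n/3\leq y\leq n-1$, and put $x'=\omega^{-1}(x)$. Let $E$ be the event that $x$ and $x'$ are isolated marked positions and that $y-1$, $y$, and $y+1$ are plain.

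The position $x$ is marked with probability $s/n$, and then $x'$ is marked too. Conditionally on $x'\neq x$, the position $x'$ is uniform in $[n]\setminus\{x\}$. Given that $x$ is marked and given $x'$, the other marked positions form a uniform subset of $[n]\setminus\{x,x'\}$ of the appropriate size. Hence $\Pr[E]\geq(s/n)(1-O(s/n))\geq s/(2n)$ if $\delta$ is small enough.

On $E$, conjugation by $(x\ y)$ changes only the entries in positions $x$, $y$, and $x'$. Afterwards $x$ is plain and $y$ is isolated, and $x'$ remains isolated if $x'\neq x$. The sum of the descents therefore increases by at least $y-x-2$. Thus $N_{\fmaj}((x\ y))^2\gtrsim sn$ for $\gtrsim n^2$ pairs $(x,y)$, and the first bound in Corollary~\ref{cor:test} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colored}]
Sufficiency and the rates follow from Theorem~\ref{thm:main}, Example~\ref{ex:loads}, and the two preceding lemmas.

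Suppose that $s^2/n$ is bounded along a subsequence. Let $T$ be the number of adjacent pairs of marked positions. At most $2T+2$ marked positions are not isolated, so $|\des-s|\leq2T+3$. Any $j$ given positions are all marked with probability at most $(s/n)^j$, and hence $\E[T^2]\leq3s^2/n+s^4/n^2$. The variance of $\des$ is thus bounded along the subsequence, and Corollary~\ref{cor:integer} rules out asymptotic normality.

Suppose that $s$ is bounded along a subsequence. If $s=0$, then $\fmaj$ is constant on the class. Otherwise there are at most $2s$ descents, and the color sum varies by at most $rs$, so $\fmaj$ takes its values in an interval of length $O(sn)$. By Lemma~\ref{lem:fmajvar}, the standardized statistic is uniformly bounded along the subsequence. It therefore cannot converge to $Z$.
\end{proof}

\section{Colored vincular patterns}\label{sec:patterns}

In this section we prove Theorem~\ref{thm:patterns}. Let $X$ be as in that theorem and assume $\nu\geq\varepsilon n$. Implied constants depend on $k$, $r$, and $\varepsilon$. Both proofs below use a parameter $\delta\in(0,1/4)$. The implied constants do not depend on $\delta$ until it has been fixed, and $n$ is taken large in terms of $\delta$.

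\subsection{Patterns with an adjacency}

Occurrences using different blocks could cancel when the permutation is modified. To prevent this, we rearrange a short window near the left end, where the first block of length at least $2$ has the dominant effect.

\begin{proposition}\label{prop:vincular}
If $d<k$, then $\Var X\gtrsim n^{2d-1}$ for large $n$.
\end{proposition}

\begin{proof}
Let $B$ be the first block of length at least $2$. Let $\ell$ be its length, and let $j$ be the number of blocks before it, all of which are singletons. We assume that $p$ is not decreasing on $B$. If it is, replace ``decreasing'' with ``increasing'' in what follows.

Fix an integer $x\in[\delta n,2\delta n]$, and put $J=\{x+1,\ldots,x+\ell\}$ and $J^+=\{x-\ell+1,\ldots,x+2\ell\}$. Let $g\in\Sym_n$ be the permutation of $J$ with the following property: whenever $\omega$ is decreasing on $J$, the values of $\omega g^{-1}$ on $J$ have the relative order of $p$ on $B$. Let $E$ be the event that
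\begin{enumerate}
\item[(a)] $\omega$ is decreasing on $J^+$ and $\omega(J)\cap J=\emptyset$, and
\item[(b)] any two elements of $\omega^{-1}(J)$ differ by at least $k$.
\end{enumerate}
Let $Y$ count the occurrences in $\pi g^{-1}$ in which the block $B$ occupies exactly the positions $J$.

\emph{The change in $X$ on $E$.} Consider an occurrence in $\pi$ that either avoids $J$, or meets $J$ in just one block, which is a singleton. Applying $g$ to its positions gives an occurrence in $\pi g^{-1}$. This map is injective, and none of its images is counted by $Y$. In every other occurrence in $\pi$, either two blocks meet $J$, or a block of length at least $2$ meets $J$. There are $O(n^{d-2})$ occurrences of the first kind. In an occurrence of the second kind, that block cannot be $B$, by (a). So it comes after $B$, and the first $j+1$ blocks all lie in $[x+\ell]$. There are $O(\delta^{j+1}n^{d-1})$ such occurrences.

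Next, $g\cdot\pi$ is obtained from $\pi g^{-1}$ by permuting the values in the interval $J$. By (a), these values are in the positions $\omega^{-1}(J)$. Whether a tuple is an occurrence can change only if it contains two of these positions. By (b), they must then be in different blocks, so there are $O(n^{d-2})$ such tuples. Thus, on $E$,
\begin{equation}\label{eq:change}
\Delta_gX\geq Y-O(\delta^{j+1}n^{d-1})-O(n^{d-2}).
\end{equation}

\emph{The mean of $Y$ on $E$.} Place $B$ on $J$ and the other blocks outside $J^+$, in the correct order. There are $\gtrsim\delta^jn^{d-1}$ such placements. Fix one, and let $P$ be the union of its positions with $J^+$, so that $|P|=k+2\ell$.

Take any set of $k+2\ell$ values outside $P$. These values can be assigned to the positions of $P$, with colors, so that (a) holds and the placement is an occurrence in $\pi g^{-1}$. To do so, put the $\ell$ largest values on the left part of $J^+\setminus J$ and the $\ell$ smallest on the right part, both in decreasing order. Then arrange and color the other $k$ values as the occurrence requires; by the choice of $g$, this makes $\omega$ decreasing on $J$. Each assignment is scattered, so it has probability $\gtrsim n^{-k-2\ell}$ by Corollary~\ref{cor:scattered}. Different sets of values give disjoint events. Hence, with probability $\gtrsim1$, condition (a) holds and the placement is counted by $Y$.

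If (a) holds and (b) fails, then $\pi$ satisfies one of $O(n)$ scattered partial colored permutations of size $2$. This has probability $O(1/n)$. Summing over placements gives $\E[Y\one_E]\gtrsim\delta^jn^{d-1}$.

\emph{Conclusion.} By \eqref{eq:change}, we can now fix $\delta$ small enough that, for large $n$,
\[
N_X(g)\geq\E[\one_E\,\Delta_gX]\gtrsim n^{d-1}.
\]
The permutation $g$ is a product of at most $\ell^2$ adjacent transpositions of $J$. By \eqref{eq:triangle},
\[
\sum_{x<y<x+\ell}N_X\bigl((y\ \ y{+}1)\bigr)^2\gtrsim n^{2d-2}.
\]
Sum over $x\in[\delta n,2\delta n]$ and apply Corollary~\ref{cor:test}.
\end{proof}

\subsection{Classical patterns}

For $r=1$, the next result is due to F\'eray and Kammoun \cite{FK23}. We give a different proof that works for all $r$, using a colored version of Dubach's geometric construction \cite{Dub24}.

\begin{proposition}\label{prop:classical}
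If $d=k\geq2$, then $\Var X\gtrsim n^{2k-1}$ for large $n$.
\end{proposition}

\begin{proof}
Fix $\pi_0$, $\omega_0$, and $\chi_0$ as in Section~\ref{sec:moments}, and write $v^{\pm}=\omega_0^{\pm1}(v)$. Let $\xi_v=(u_v,\gamma_v)$, for $v\in[n]$, be independent and uniform on $[0,1]\times\mathbb{Z}_r$. Let $g$ send $v^0$ to the letter whose value is the rank of $u_v$ and whose color is $\gamma_v$. Then $g$ is uniform in $\Sym_{n,r}$, so $\pi=g\cdot\pi_0$ is uniform in $C_\rpart$. The statistic $X$ counts the copies of the pattern among the points $P_v=(u_v,u_{v^+})$, where $P_v$ has color $\chi_0(v)+\gamma_{v^+}-\gamma_v$.

Fix $v$ with $v^+\neq v$; we allow $v^-=v^+$. Let $X_v$ count the copies that use $P_{v^-}$ or $P_v$. Let $I=[0,\delta]$ if $p(1)\neq1$, and let $I=[1-\delta,1]$ if $p(1)=1$. Define the events
\[
E=\{u_{v^-}\leq\delta,\ u_{v^+}\leq\delta\},\qquad E'=E\cap\{u_v\in I\}.
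\]
Since $X-X_v$ does not depend on $\xi_v$,
\begin{equation}\label{eq:gap}
\E[X\mid E]-\E[X\mid E']=\E[X_v\mid E]-\E[X_v\mid E'].
\end{equation}

There are $\gtrsim n^{k-1}$ sets of $k-1$ vertex-disjoint edges $w\to w^+$ that are not loops and that avoid $v^-$, $v$, and $v^+$. Given $E$, the corresponding points $P_w$ are independent and uniform in the square, $u_v$ is an independent uniform variable, and the colors of these points and of $P_v$ are independent and uniform. With probability $\gtrsim1$, these $k$ points form a copy of the pattern in which $P_v$ is lowest. Hence $\E[X_v\mid E]\gtrsim n^{k-1}$.

Now suppose that $E'$ holds. If $p(1)\neq1$, then $P_{v^-}$ and $P_v$ lie in $[0,\delta]^2$, and no point of a copy is both leftmost and lowest. If $p(1)=1$, then they lie in the squares of side $\delta$ at the corners $(0,1)$ and $(1,0)$. In that case no point of a copy is both leftmost and highest, or both rightmost and lowest. So in both cases, a copy containing one of these two points also contains another point with a coordinate in $[0,\delta]\cup[1-\delta,1]$. Given $E'$, the expected number of points with such a coordinate is at most $4\delta n+6$. Hence $\E[X_v\mid E']\leq2(4\delta n+6)n^{k-2}$.

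Fix $\delta$ small enough that \eqref{eq:gap} is $\gtrsim n^{k-1}$. One of the two conditional means on its left side then differs from $\E[X]$ by $\gtrsim n^{k-1}$. Both events have probability at least $\delta^3$, so
\[
\Var\E[X\mid\xi_{v^-},\xi_v,\xi_{v^+}]\gtrsim n^{2k-2}.
\]
We can choose at least $\nu/5$ such vertices $v$ whose sets $\{v^-,v,v^+\}$ are disjoint. The corresponding centered conditional expectations are projections of $X-\E[X]$ onto mutually orthogonal subspaces. Their variances therefore sum to at most $\Var X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Propositions~\ref{prop:vincular} and~\ref{prop:classical} give the lower bound on the variance. By Example~\ref{ex:loads}, $M(X)\leq2kn^{d-1}$. Lemmas~\ref{lem:poincare} and~\ref{lem:differences} give $\Var X\leq64n\,M(X)^2=O(n^{2d-1})$, and Theorem~\ref{thm:main} gives $\dK(X)=O(n^{-1/2})$.
\end{proof}

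\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} reduces normal approximation on a conjugacy class to a comparison between the load and the standard deviation. Our constant $A_m$ grows very quickly with $m$, because of the interpolation in Lemma~\ref{lem:inverse}. A better constant would allow the degree to grow at a useful rate with $n$.

\begin{problem}
Decide whether $A_m$ can be taken to be a polynomial in $m$.
\end{problem}

Theorems~\ref{thm:desB} and~\ref{thm:colored} show that, on classes consisting mostly of fixed points, the threshold for normality depends on the statistic. Theorem~\ref{thm:patterns} does not cover these classes.

\begin{problem}
For each colored vincular pattern, characterize the sequences of classes with $\nu=o(n)$ on which its count is asymptotically normal, and find the limit laws at the threshold.
\end{problem}

\end{document}
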